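# Unrestricted Palatini–Cartan gravity is a BV-BFV theory on every manifold with non-null boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** In dimension $N\ge4$, the standard BV theory of Palatini–Cartan (PC) gravity does not induce a BFV theory on the boundary. The known remedies that keep the Hamiltonian constraint require a cylinder, and they constrain or integrate out part of the connection. We show that an explicit boundary term in the BV form, together with one in the action, removes the obstruction. This works on every compact oriented manifold with non-null boundary, and it keeps all the fields and the BV differential. The boundary theory can be taken to be either the PC or the Einstein–Hilbert (EH) BFV theory. On cylinders, the full theory is the product of the AKSZ theory and a free auxiliary field. For $N\ge4$, neither the correction of the BV form nor the non-null hypothesis can be dropped.

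## 1. Previous results and what is new

Cattaneo and Schiavina proved that EH gravity satisfies the BV-BFV axioms of [6] for $N\ge3$ and non-null boundary [4]. They also proved that four-dimensional PC gravity does not [3]. A BFV theory for PC gravity was constructed in [5].

The main theorem of Canepa, Cattaneo and Schiavina [1] concerns cylinders all of whose slices are non-null. It identifies the AKSZ theory of the PC BFV theory with a *restricted* PC theory, obtained by imposing constraints at every point of the cylinder.

The strongest subsequent result I know is due to Canepa and Cattaneo [2]. On the same cylinders they transform the standard action into
$$S_{\rm res}+(\text{a coframe-dependent quadratic form in }v)+\int(L^\omega_\xi v+\cdots)\,v^\dagger ,$$
where $v$ is part of the connection. They then recover the restricted theory by BV pushforward, including when the cylinder has a boundary. Recent work [11, 12] still describes the standard theory as obstructed.

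This paper goes further in four ways.

- **Theorem A** removes both the cylinder hypothesis and the elimination of fields.
- **Theorem B** gives PC and EH gravity the same boundary theory.
- **Theorem C** upgrades the inclusion of [1] to a product decomposition, and removes all the couplings left in [2].
- **Theorem D** shows that the correction and the non-null hypothesis are both necessary for every $N\ge4$.

All statements are classical. Quantisation and corners are not treated.

Several ideas are borrowed. That bulk-equivalent presentations can behave differently at the boundary was shown for the Jacobi action in [7] and developed in [8]. Changes of BV-BFV data by boundary terms are studied in [9]. Section 4 is an instance of the elimination of generalised auxiliary fields [10], with boundary terms retained. The identity $[\partial/\partial\xi^0,Q]=\partial_0$ is standard in the BRST cohomology of gravity [13].

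## 2. Setting and statements

### 2.1 Conventions

Points of graded field spaces are fields with coefficients in an auxiliary graded-commutative algebra. We use the following terms.

- *Local* means depending on finitely many derivatives.
- A *boundary term* is the integral of a local expression over $\Sigma=\partial M$. We write $\simeq$ for equality modulo boundary terms.
- A *submersion* is a map that is locally the projection of a product.
- A *$Q$-map* intertwines the cohomological vector fields.

Form degree and ghost degree contribute separately to signs. Thus $\delta\phi$ has the parity of $\phi$ inside a one-form, $L_Q=\iota_Q\delta+\delta\iota_Q$, $L_Q^2=0$, and
$$\iota_Q(\delta\phi\,a)=(Q\phi)\,a,\qquad L_Q(\delta\phi\,a)=\delta(Q\phi)\,a+(-1)^{|\phi|}\delta\phi\,Qa .$$

Take fields and ghosts $\phi^i$ with BRST differential $\gamma$, and an action $S_0$ with $\gamma S_0\simeq0$. Put $\Theta=\int_M\delta\phi^i\,\phi^\dagger_i$ and
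$$\varpi=-\delta\Theta,\qquad S=S_0+\iota_Q\Theta,\qquad A=L_Q\Theta+\delta S_0. \tag{1}$$
The BV differential $Q$ is the unique extension of $\gamma$ to the antifields for which $A\simeq0$. It satisfies $Q^2=0$ and $\iota_Q\varpi=\delta S-A$. We use uniqueness in the following form.

**(U)** Let $\phi^i,a_i$ be local functions on a $Q$-manifold of fields. Suppose that the variations $\delta\phi^i$ are arbitrary, $Q\phi=\gamma\phi$, and $L_Q\int\delta\phi^ia_i+\delta S_0\simeq0$. Then $(\phi,a)$ is a $Q$-map to the BV theory above.

Indeed, after integration by parts, the coefficient of $\delta\phi^i$ gives the same formula for $Qa_i$ as for $Q\phi^\dagger_i$.

A *BFV theory* is an open set $\mathcal F^\partial$ of sections of a finite-rank graded bundle on $\Sigma$, with local data $(\theta,S^\partial,Q^\partial)$. We require that $\varpi^\partial=-\delta\theta$ be weakly nondegenerate of degree $0$, that $\iota_{Q^\partial}\varpi^\partial=\delta S^\partial$, and that $(Q^\partial)^2=0$.

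Following [6, 1], the bulk theory is *1-extended* over $\mathcal F^\partial$ if there is a local $Q$-map $\pi$, which is a surjective submersion, with $A=\pi^*\theta$. In $\mathcal F^\partial$ we keep only the open set of boundary coframes or metrics that extend to $M$.

A *boundary correction* replaces $(\Theta,S_0)$ by $(\Theta-B,S_0-s)$, where $B$ and $s$ are boundary terms of ghost degrees $-1$ and $0$. It leaves the fields and $Q$ unchanged, and gives
$$\varpi'=\varpi+\delta B,\qquad S'=S-s-\iota_QB,\qquad A'=A-L_QB-\delta s. \tag{2}$$
Testing against variations supported in the interior shows that $\varpi'$ is still weakly nondegenerate.

### 2.2 The standard PC theory

Let $M$ be compact and oriented, of dimension $N\ge3$. Let $V\cong TM$ be an oriented bundle with a metric $\langle\,,\rangle$ of any signature. The fields are an oriented coframe $e$ and a metric connection $\omega$, with covariant derivative $D$ and curvature $F$. Set $|e|=\det e$ and
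$$P^{\mu\nu}_{IJ}=|e|(e^\mu_Ie^\nu_J-e^\mu_Je^\nu_I),\qquad L=\tfrac12F_{\mu\nu}\cdot P^{\mu\nu}-2\Lambda|e|,\qquad S_0=\int_ML .$$
The ghost $X=(\xi,\chi)$ is a degree-one section of the Atiyah algebroid of $V$. In a chart and a frame,
$$\begin{aligned}
\gamma e_\mu&=\xi^\nu\partial_\nu e_\mu+\partial_\mu\xi^\nu e_\nu+\chi e_\mu,&\gamma\xi^\mu&=\xi^\nu\partial_\nu\xi^\mu,\\
\gamma\omega_\mu&=\xi^\nu\partial_\nu\omega_\mu+\partial_\mu\xi^\nu\omega_\nu-\partial_\mu\chi+[\chi,\omega_\mu],\quad&\gamma\chi&=\xi^\nu\partial_\nu\chi+\chi\chi .
\end{aligned}\tag{3}$$
The pointwise substitution $c=\iota_\xi\omega-\chi$ and its cotangent lift preserve $\Theta$ and $S$ exactly. They give the covariant form used in [1–3], up to sign and normalisation conventions.

Fix a collar with outward coordinate $x^0=t$, and use charts and frames pulled back from $\Sigma$. Indices $a,b$ are tangent to $\Sigma$. We assume that $\Sigma$ is *non-null*, meaning that $H=e(T\Sigma)$ is nondegenerate. Let $n$ be the outward unit normal to $H$. The orientations make it a function of the $e_a$.

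Let $\epsilon$ be either $n$ or, as in [1], a fixed section of $V|_\Sigma$. In the second case we impose the open condition that $e^{-1}\epsilon$ points outward. Call the resulting space of BV fields $\mathcal F$. For $\epsilon=n$, non-nullity is the only condition.

### 2.3 Results

**Theorem A.** *For every such $M$, the standard PC theory on all of $\mathcal F$ has a boundary correction that is 1-extended over the BFV theory $\mathcal F^\partial_{PC}$ of Section 5. For fixed $\epsilon$, this is the BFV theory of [1] with a cosmological term. For $\epsilon=n$ one can take*
$$B=\int_\Sigma\xi^0\,\big(\delta v^\dagger,\;k^\dagger-\tfrac12v^\dagger\big). \tag{4}$$
*Here $k^\dagger$ is a pointwise linear transform of $\omega^\dagger$, and $v^\dagger$ is its traceless part tangent to $\Sigma$. They and the pairing are defined in Sections 3–5.*

*Moreover, one can take $B=0$ on a $Q$-invariant subspace $\mathcal R\subset\mathcal F$ defined by conditions on $\Sigma$ alone.*

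**Theorem B.** *There is a local $Q$-map $\Phi$ from $\mathcal F$ to the EH BV theory, which is a submersion, and a boundary correction with $A'=\Phi^*A_{EH}$. After a local change of variables, its BV form $\varpi'$ is a canonical cotangent form with no boundary term. In Lorentzian signature, the unrestricted PC theory therefore has a boundary correction that is 1-extended over the EH BFV theory.*

**Theorem C.** *Let $M=\Sigma_0\times[0,1]$, and let $\epsilon$ be a fixed $t$-independent section. Consider coframes for which every slice is non-null, $dt(e^{-1}\epsilon)>0$, and $\epsilon$ has the causal type of the normal to the slices. There is a local isomorphism of $Q$-manifolds*
$$\mathcal F\cong\mathcal F^{AKSZ}_\star\times\{(q,q^\dagger)\},\qquad Qq^\dagger=-q,\quad Qq=0,$$
*where $\mathcal F_\star^{AKSZ}$ is the AKSZ theory with target $\mathcal F^\partial_{PC}(\Sigma_0)$ and positive lapse. Under it,*
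$$\varpi\simeq\varpi^{AKSZ}-\delta\!\int(\delta q,q^\dagger),\qquad S\simeq S^{AKSZ}+\tfrac12\int(q,q).$$
*Here $q$ is a half-density valued in a fixed bundle of rank $N(N-1)(N-3)/2$, with a fixed nondegenerate pairing.*

**Theorem D.** *Let $N\ge4$.*

1. *If $\Sigma$ and $\mathcal F$ are nonempty, no boundary correction with $\varpi'=\varpi$ is 1-extended on $\mathcal F$.*
2. *Let $M=T^{N-1}\times[0,1]$ and $\Lambda=0$. Let $\phi_0$ be the solution with $\omega=0$ and constant coframe for the metric $2\,dt\,dx^1+\sum_{i\ge2}(dx^i)^2$, whose boundary is null. No boundary correction is 1-extended on an open set of fields containing $\phi_0$.*

## 3. Linear algebra

On $\mathcal T=V^*\otimes\Lambda^2V$, define a symmetric pairing by
$$\tfrac12(k,k)=k_{JIL}k^{IJL}-\tau_L\tau^L,\qquad\tau_L=k^I{}_{IL}.$$
The minors $P^a:=P^{0a}$ depend only on the $e_b$. Write $P'_e$ for the derivative of $(e_b)\mapsto(P^a)$.

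Let $\mathcal T_\epsilon\subset\mathcal T$ consist of the $k$ with $k(\epsilon)=0$ whose restriction to $H$ is a traceless element of $H^*\otimes\Lambda^2H$.

**Lemma 1.**

1. *The pairing is nondegenerate on $\mathcal T$.*
2. *$P'_e$ is injective. The kernel of its transpose is the traceless part of $H^*\otimes\Lambda^2H$, of dimension $N(N-1)(N-3)/2$.*
3. *Restriction to $H$ gives an isometry $\mathcal T_\epsilon\to\mathcal T_n$, and both spaces are nondegenerate.*

*Proof.* (1) Decompose $\mathcal T$ into totally antisymmetric tensors, traceless tensors with zero antisymmetrisation, and pure traces. On these orthogonal summands, $\frac12(k,k)$ equals $k_{IJL}k^{IJL}$ times $-1$, $\frac12$ and $-\frac{N-2}2$ respectively.

(2) Write $\delta e_b=m_b^\nu e_\nu$. For $v\in T^*\Sigma\otimes\Lambda^2V$, with components in the basis $e_\mu$,
$$v_a\cdot\delta P^a=2|e|\,\big(m_b^bv_a^{0a}-m_b^0v_a^{ba}-m_b^av_a^{0b}\big). \tag{5}$$
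This vanishes for all $m$ exactly when $v_a^{ba}=0$ and $v_a^{0b}=\delta_a^bv_c^{0c}$. Since $N>2$, the second condition means $v_a^{0b}=0$. These are $N(N-1)$ independent conditions, so the transpose is onto.

(3) An element of $\mathcal T_\epsilon$ has the form $v_{IJL}+n_Ij^Kv_{KJL}$, with $v\in\mathcal T_n$ and $j\in H$ determined by $\epsilon$. The second term contributes nothing to $(k,k)$, because $n$ is always contracted into $v$. On $\mathcal T_n$, the first two eigenvalues from (1) apply, and the standard pairing is nondegenerate because $H$ is. ∎

Let $\Pi$ be the orthogonal projection onto $\mathcal T_\epsilon$ for $(\,,)$. It is a pointwise function of the $e_a$.

## 4. Decoupling the torsion

Write $\omega=\omega(e)+K$ with $\omega(e)$ torsion-free, and put $k_I=|e|^{1/2}e_I^\mu K_\mu$. This is a $\mathcal T$-valued half-density. Define $k^\dagger$ by requiring $(k,k^\dagger)=K_\mu\cdot\omega^{\dagger\mu}$ for all $K$.

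Expanding the curvature, and using $D_\mu P^{\mu\nu}=0$ for $\omega(e)$, gives
$$S_0=S_{EH}(e)+\tfrac12\int_M(k,k)+\int_\Sigma K_a\cdot P^a .$$
Integrating $\delta\omega(e)\cdot\omega^\dagger$ by parts gives
$$\Theta=\int_M\big[\delta e\cdot\hat e^\dagger+\delta X\cdot X^\dagger+(\delta k,k^\dagger)\big]+\int_\Sigma(C(\delta e),k^\dagger).$$
Here $\hat e^\dagger-e^\dagger$ is local in $e,k,k^\dagger$. By the Koszul formula, the symbol $C(\delta e)$ is a combination of index permutations of $n\otimes(\delta e\,e^{-1})$. In particular, it is orthogonal to $\mathcal T_n$.

By naturality, $Qk=\rho k$, where $\rho=\xi^\mu\partial_\mu+\frac12(\partial_\mu\xi^\mu)+\chi$. This odd operator satisfies
$$(\rho a,a')+(-1)^{|a|}(a,\rho a')=\partial_\mu\big(\xi^\mu(a,a')\big). \tag{6}$$
The coefficient of $\delta k$ in $A\simeq0$ therefore gives $Qk^\dagger=\rho k^\dagger-k$.

Since $k^\dagger$ is odd, $(k^\dagger,k^\dagger)=0$. Hence $\frac12((\delta\rho)k^\dagger,k^\dagger)$ contains no derivative of $\delta X$, and we write it as $\delta X\cdot J(k^\dagger)$. Set
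$$k'=k-\rho k^\dagger=-Qk^\dagger,\qquad\hat X^\dagger=X^\dagger+J(k^\dagger).$$
The change of variables to $(e,X,\hat e^\dagger,\hat X^\dagger;k^\dagger,k')$ is local and triangular, so it has a local inverse. Define
$$\Theta_{\rm tet}=\int_M\delta e\cdot\hat e^\dagger+\delta X\cdot\hat X^\dagger,\qquad\vartheta=-\tfrac12\int_M(\delta k^\dagger,k^\dagger),\qquad G=\tfrac12\int_M(k,k^\dagger),$$
$$\beta=\int_\Sigma(C(\delta e),k^\dagger)+\tfrac12\xi^0(\delta k^\dagger,k^\dagger),\qquad s_1=\int_\Sigma K_a\cdot P^a+\tfrac12\xi^0(k,k^\dagger).$$

**Proposition 2.** *We have*
$$\Theta=\Theta_{\rm tet}+L_Q\vartheta+\delta G+\beta,\qquad S_0+QG=S_{EH}+s_1. \tag{7}$$
*As a $Q$-manifold, $\mathcal F=\mathcal F_{\rm tet}\times\{(k^\dagger,k')\}$, where $\mathcal F_{\rm tet}$ is the BV theory of $S_{EH}(e)$. Moreover,*
$$A=A_{\rm tet}+L_Q\beta+\delta s_1, \tag{8}$$
*where $A_{\rm tet}=L_Q\Theta_{\rm tet}+\delta S_{EH}$ is pulled back from $\mathcal F_{\rm tet}$.*

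*Proof.* Using (6),
$$\begin{aligned}
L_Q(\delta k^\dagger,k^\dagger)&=(\delta(\rho k^\dagger-k),k^\dagger)-(\delta k^\dagger,\rho k^\dagger-k)\\
&=2\,\delta X\cdot J+\partial_\mu\big(\xi^\mu(\delta k^\dagger,k^\dagger)\big)-2(\delta k,k^\dagger)+\delta(k,k^\dagger).
\end{aligned}$$
Solving for $(\delta k,k^\dagger)$ gives the first identity in (7). The second follows from
$$Q(k,k^\dagger)=-(k,k)+\partial_\mu\big(\xi^\mu(k,k^\dagger)\big).$$
Substituting (7) into (1) gives (8). In particular $A_{\rm tet}\simeq0$, so the projection to $\mathcal F_{\rm tet}$ is a $Q$-map by (U). On the other factor, $Qk^\dagger=-k'$ and $Qk'=0$. ∎

## 5. The boundary theory

### 5.1 The boundary one-form

Put $y=e^{\dagger0}$ and $\kappa=\omega^{\dagger0}$. Collecting the $\partial_0$-derivatives in $L$ and in (3) gives
$$A=\int_\Sigma\delta\omega_a\cdot P^a+\xi^0\,\delta\phi^i\phi_i^\dagger+\delta\xi^\nu e_\nu\cdot y+(\delta\xi^\nu\omega_\nu-\delta\chi)\cdot\kappa. \tag{9}$$
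Write $e_0=\ell\epsilon+z^ae_a$, with lapse $\ell>0$. Set $u=e^{-1}\epsilon$, $w=\omega(u)$, and
$$\lambda=\ell\xi^0,\qquad\zeta^a=\xi^a+z^a\xi^0,\qquad\sigma=\chi-\lambda w .$$
Then $X=Z+\lambda(u,w)$, where $Z=(\zeta,\sigma)$ is a section of the Atiyah algebroid of $V|_\Sigma$.

Vary the identities $\iota_\xi e=\zeta^ae_a+\lambda\epsilon$ and $\iota_\xi\omega-\chi=\zeta^a\omega_a-\sigma$, and use $\xi^0\lambda=0$. This gives
$$\begin{aligned}
\xi^0\delta e_0+\delta\xi^\nu e_\nu&=\delta\zeta^ae_a+\delta\lambda\,\epsilon+\lambda\,\delta\epsilon+\xi^0z^a\delta e_a,\\
\xi^0\delta\omega_0+\delta\xi^\nu\omega_\nu-\delta\chi&=\delta\zeta^a\omega_a-\delta\sigma+\xi^0z^a\delta\omega_a,\\
\xi^0\delta X&=\xi^0\big(\delta Z+\delta\lambda\,(u,w)\big).
\end{aligned}$$
Therefore
$$A=\int_\Sigma\delta\omega_a\cdot(P^a+\lambda W^a)+\delta e_a\cdot\lambda E^a+\delta\zeta^a\zeta_a^\dagger+\delta\sigma\cdot\sigma^\dagger+\delta\lambda\,\lambda_0^\dagger, \tag{10}$$
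where
$$W^a=\ell^{-1}(\omega^{\dagger a}+z^a\kappa),\qquad E^a=\ell^{-1}(e^{\dagger a}+z^ay)+(\partial\epsilon/\partial e_a)^Ty,$$
$$\zeta_a^\dagger=e_a\cdot y+\omega_a\cdot\kappa-\xi^0\xi_a^\dagger,\quad\sigma^\dagger=-\kappa-\xi^0\chi^\dagger,\quad\lambda_0^\dagger=\epsilon\cdot y-\xi^0(u,w)\cdot X^\dagger .$$

### 5.2 Reduction under boundary conditions

On $\Sigma$, define $v^\dagger=\Pi k^\dagger$ and $v'=-Qv^\dagger$. Since $v^\dagger=\Pi v^\dagger$,
$$v'=\Pi k'-(Q\Pi)k^\dagger=\Pi v'-(Q\Pi)v^\dagger. \tag{11}$$
Let $\mathcal R=\{v^\dagger=v'=0\}$. It is $Q$-invariant.

A tensor $K$ corresponding to an element of $\mathcal T_\epsilon$ has $K_0=z^aK_a$, so $K_\mu\cdot\omega^{\dagger\mu}=\ell K_a\cdot W^a$. By Lemma 1, $v^\dagger=0$ holds exactly when $W=P'_ef$ for some $f$, which is then unique.

Fix a reference connection $\omega^\circ$. Where $v^\dagger=0$, put
$$\bar e_a=e_a+\lambda f_a,\qquad p=\lambda E-P_{\bar e}'^{\,T}(\omega-\omega^\circ),\qquad\lambda^\dagger=\lambda_0^\dagger-f_a\cdot\lambda E^a .$$
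Since $\lambda^2=0$, we have $P(e)+\lambda W=P(\bar e)$. So (10) becomes
$$A=\pi_0^*\theta+\delta h,\qquad h=\int_\Sigma(\omega-\omega^\circ)_a\cdot P^a(\bar e). \tag{12}$$
Here $\pi_0$ is the map to $x=(\bar e,Z,\lambda;p,Z^\dagger,\lambda^\dagger)$, with $Z^\dagger=(\zeta^\dagger,\sigma^\dagger)$, and
$$\theta=\int_\Sigma\delta\bar e_a\cdot p^a+\delta Z\cdot Z^\dagger+\delta\lambda\,\lambda^\dagger .$$
Let $\mathcal F^\partial_{PC}$ be the cotangent bundle with these coordinates.

**Proposition 3.** *The map $\pi_0:\mathcal R\to\mathcal F^\partial_{PC}$ is a surjective submersion. It is a $Q$-map for a BFV structure on $\mathcal F^\partial_{PC}$ with one-form $\theta$.*

*Proof.* After choosing an extension operator, a field on $M$ consists of its boundary value and a remainder vanishing on $\Sigma$. We claim that $x$, the parameters $(\ell,z,w,f,E,X^\dagger|_\Sigma)$ and the remainders are coordinates on $\mathcal R$.

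First, these data determine $e_a=\bar e_a-\lambda f_a$, then $e_0$ and $X$, then $\kappa=-\sigma^\dagger-\xi^0\chi^\dagger$ and $\omega^{\dagger a}$. So $e$, $X$ and $\omega^\dagger$ are known on $M$.

Next, by (11), $v'$ lies in $\mathcal T_\epsilon$ and equals $\Pi k$ plus a local function of $e,X,\omega^\dagger$. So $v'=0$ fixes exactly the component $\Pi k$. By Lemma 1, the quantities $w$, $\Pi k$ and $p_0=-P_e'^{\,T}(\omega-\omega^\circ)$ are affine coordinates for the boundary value of $\omega$.

The remaining unknowns $(p_0,y)$ satisfy a pointwise affine system which, modulo $\lambda$, reads
$$p=p_0,\qquad\zeta_a^\dagger=e_a\cdot y+\omega_a\cdot\kappa,\qquad\lambda^\dagger=\epsilon\cdot y .$$
This system is triangular and invertible. Since $\lambda^2=0$, the full system is invertible too. Finally, $E$ gives $e^{\dagger a}$. This proves the claim and the first assertion.

Now put
$$\check S=\iota_QA-QS_0=\iota_QA-\int_\Sigma\xi^0L .$$
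From $L_QA=\delta(QS_0)$ we obtain $\iota_Q\pi_0^*\varpi^\partial=\delta\check S$ on $\mathcal R$. Hence $\check S$ has zero derivative along the fibres of $\pi_0$.

This is an identity in boundary jets, and the fibre coordinates of those jets range over convex sets. So $\check S=\pi_0^*S^\partial$ for a local functional $S^\partial$. Let $Q^\partial$ be its Hamiltonian vector field in the Darboux coordinates $x$. Nondegeneracy of $\varpi^\partial$ and submersivity give $d\pi_0(Q)=Q^\partial$. Consequently $(Q^\partial)^2=0$. ∎

### 5.3 Identification with the BFV theory of [1]

Let $\epsilon$ be fixed. Set $\ell=1$, and set the other parameters and all normal derivatives to zero. This defines a section of $\pi_0$ on boundary jets. On it, $e_0=\epsilon$ and $\omega_0=0$, and the only nonzero antifields are $y$ and $\kappa=-\sigma^\dagger$.

With $c=\zeta^a\omega_a-\sigma$, formulas (3) and (9) give
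$$\theta+\delta h=\int_\Sigma\delta\omega_a\cdot P^a+(\delta\zeta^ae_a+\delta\lambda\,\epsilon)\cdot y-(\delta c-\zeta^a\delta\omega_a)\cdot\sigma^\dagger,$$
$$\begin{aligned}
S^\partial=\int_\Sigma\;&(D_ac+\zeta^bF_{ba})\cdot P^a-\lambda\big(\tfrac12F_{ab}\cdot P^{ab}-2\Lambda|e|\big)\\
&+\big(cc-\zeta^aD_ac+\tfrac12\zeta^a\zeta^bF_{ab}\big)\cdot\sigma^\dagger\\
&+\big(\zeta^b\partial_b\zeta^ae_a+\zeta^aD_a(\lambda\epsilon)-c\lambda\epsilon\big)\cdot y .
\end{aligned}$$

On this section $W=0$, so $v'=0$ means $QW\in\operatorname{im}P'_e$. Also $Q\omega^{\dagger a}=D_bP^{ba}$, and $Qz^a=Y^a$, the $e_a$-component of $Y=\zeta^bD_b\epsilon-c\epsilon$ in the basis $(e_a,\epsilon)$. The condition is therefore
$$D_bP^{ba}-Y^a\sigma^\dagger\in\operatorname{im}P'_e .$$

In form notation, $P^a$, $P^{ab}$ and $P'_e$ are multiples of $e^{N-2}$, $\epsilon e^{N-3}$ and $e^{N-3}\wedge$. Rename $(\zeta,\sigma^\dagger,y)$ as $(\xi,c^\dagger,y^\dagger)$. Up to sign and normalisation conventions, the three displays then give the symplectic form, the action and the BFV structural constraint of [1, §2.2].

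## 6. Proof of Theorem A

The assertion about $\mathcal R$ follows from (12) and Proposition 3, with $s=h$. To treat all of $\mathcal F$, we retract it onto $\mathcal R$ by a $Q$-map.

Let $\mathsf E$ extend sections from $\Sigma$ to $M$, constantly along the collar and multiplied by a fixed cutoff equal to $1$ near $\Sigma$. In the coordinates of Proposition 2, define $r:\mathcal F\to\mathcal F$ to be the identity on $\mathcal F_{\rm tet}$, with
$$r^*k^\dagger=k^\dagger-\mathsf Ev^\dagger,\qquad r^*k'=k'-\mathsf Ev' .$$

*It is a $Q$-map.* The operator $\mathsf E$ is field-independent, $Qv^\dagger=-v'$, and $Qv'=0$.

*It is a retraction onto $\mathcal R$.* It fixes $e$, so $r^*v^\dagger=\Pi(k^\dagger-v^\dagger)=0$. Hence $r^*v'=-Qr^*v^\dagger=0$. It is the identity on $\mathcal R$.

*It is a submersion onto $\mathcal R$.* By (11), the map $(r,v^\dagger,\Pi v')$ identifies $\mathcal F$ with a vector bundle over $\mathcal R$, whose fibre consists of pairs of $\mathcal T_\epsilon$-valued half-densities along $\Sigma$. The inverse recovers $v'$ from (11) and adds back $\mathsf Ev^\dagger$ and $\mathsf Ev'$.

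Thus $\pi=\pi_0\circ r$ is a local $Q$-map and a surjective submersion. Also, $r^*$ takes boundary terms to boundary terms. Since $r^*A_{\rm tet}=A_{\rm tet}$, equations (8) and (12) give
$$A-L_Q(\beta-r^*\beta)-\delta(s_1-r^*s_1)=r^*A=\pi^*\theta+\delta\,r^*h .$$
By (2), the correction
$$B=\beta-r^*\beta,\qquad s=s_1-r^*s_1+r^*h$$
has $A'=\pi^*\theta$.

For $\epsilon=n$ we have $(C(\delta e),v^\dagger)=0$, so
$$B=\tfrac12\int_\Sigma\xi^0\big[(\delta v^\dagger,k^\dagger)+(\delta k^\dagger,v^\dagger)-(\delta v^\dagger,v^\dagger)\big].$$
Varying $(k^\dagger,v^\dagger)=(v^\dagger,v^\dagger)=0$ gives $(\delta k^\dagger,v^\dagger)=(\delta v^\dagger,k^\dagger)$. This proves (4). ∎

## 7. Proof of Theorem B

Let $g=\langle e,e\rangle$, and let $\mathfrak a$ be the skew part of $\delta e\,e^{-1}$. The pair $(\delta g,\mathfrak a)$ is pointwise equivalent to $\delta e$. By (3), $L_Q\mathfrak a$ equals $\delta\chi$ plus a differential operator applied to $(\delta e,\delta\xi)$. Integration by parts therefore gives
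$$\Theta_{\rm tet}=\int_M\big[\delta g\cdot g^\dagger+\delta\xi\cdot\tilde\xi^\dagger+\mathfrak a\cdot a^\dagger+L_Q\mathfrak a\cdot\hat\chi^\dagger\big]+\beta', \tag{13}$$
with $\beta'$ a boundary term. The substitution $(\hat e^\dagger,\hat X^\dagger)\mapsto(g^\dagger,a^\dagger,\tilde\xi^\dagger,\hat\chi^\dagger)$ is triangular and invertible. Since $e\mapsto g$ is a submersion, so is $\Phi=(g,\xi,g^\dagger,\tilde\xi^\dagger)$.

Rewrite (13) as
$$\Theta_{\rm tet}=\Phi^*\Theta_{EH}+\int\mathfrak a\cdot(a^\dagger-Q\hat\chi^\dagger)+L_Q\!\int\mathfrak a\cdot\hat\chi^\dagger+\beta' .$$
Insert this into $L_Q\Theta_{\rm tet}+\delta S_{EH}\simeq0$. The coefficient of $\delta\chi$ is $a^\dagger-Q\hat\chi^\dagger$, which must therefore vanish. What remains is $L_Q\Phi^*\Theta_{EH}+\delta S_{EH}\simeq0$, so $\Phi$ is a $Q$-map by (U). Equation (8) now reads
$$A=\Phi^*A_{EH}+L_Q(\beta+\beta')+\delta s_1 .$$
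This gives the required correction.

Next, $L_Q\mathfrak a=\delta\hat c+\iota_Q\delta\mathfrak a$ with $\hat c=\iota_Q\mathfrak a$. The last term is pointwise linear in $\delta e$, and $\hat c-\chi$ depends only on $e$ and $\xi$. Also $L_Q\vartheta=\int(\delta k',k^\dagger)-\frac12\delta\int(k',k^\dagger)$. So, modulo an exact form,
$$\Theta-\beta-\beta'=\int_M\delta e\cdot\tilde e^\dagger+\delta\xi\cdot\tilde\xi^\dagger+\delta\hat c\cdot\hat\chi^\dagger+(\delta k',k^\dagger),$$
where $\tilde e^\dagger$ is a triangular redefinition of $\hat e^\dagger$. This is the canonical form claimed.

Finally, [4] proves that for $N\ge3$ the Lorentzian EH theory with non-null boundary is 1-extended, once its action is corrected by the Gibbons–Hawking–York term. Pull that term back by $\Phi$, and compose the boundary projection of [4] with $\Phi$. ∎

## 8. Proof of Theorem C

Now $\Pi$ is defined on all of $M$. Let $\mathcal F^{\rm res}$ be the locus where $v^\dagger=v'=0$ everywhere. Take $\omega^\circ$ independent of $t$. Applying Section 5 to each slice gives $A(t)$, $\check S(t)$, $h(t)$, and $Q$-maps $x(t):\mathcal F^{\rm res}\to\mathcal F^\partial_{PC}(\Sigma_0)$.

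**Step 1: $\mathcal F^{\rm res}$ is the AKSZ theory.** This is the main theorem of [1]. We give a short proof in our conventions.

An AKSZ field is a pair $(x(t),x_1(t))$, the zero- and one-form components of a superfield. Let $b$ be the odd vector field with $bx=x_1$ and $bx_1=0$. The AKSZ structure is given by $Qx=Q^\partial x$, $[b,Q]=\partial_t$, and
$$\varpi^{AKSZ}=\int dt\,L_b\,x^*\varpi^\partial,\qquad S^{AKSZ}=\int dt\,\big(\theta(\partial_tx)-bS^\partial(x)\big).$$
The space $\mathcal F^{AKSZ}_\star$ is the open set $b\lambda>0$.

On $\mathcal F$, let $b$ denote the constant shift of $\xi^0$. By (3), the undifferentiated $\xi$ enters $Q$ only through the transport term $\xi^\nu\partial_\nu$, on fields and antifields alike. Hence $[b,Q]=\partial_t$. Since $bv^\dagger=0$ and $bv'=-\partial_tv^\dagger$, the vector field $b$ is tangent to $\mathcal F^{\rm res}$. So $(x,bx)$ is a $Q$-map to $\mathcal F_\star^{AKSZ}$.

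This map has a local inverse, obtained in the following order.

1. The components $b\lambda,b\zeta,b\sigma,b\bar e,b\sigma^\dagger,b\zeta^\dagger$ give $\ell,z,w,f,\chi^\dagger,\xi_a^\dagger$.
2. Then $\xi^0=\lambda/\ell$, and $x|_{\xi^0=0}=x-\xi^0bx$. This gives $e$, $X$, $\omega^\dagger$ and $p_0$.
3. The equation $v'=0$ gives $\Pi k$, and hence $\omega$.
4. The values of $\zeta^\dagger$ and $\lambda^\dagger$ at $\xi^0=0$ give $y$. Then $bp$ gives $E$, and $b\lambda^\dagger$ gives $\xi_0^\dagger$.

By (9), $\int dt\,L_bA(t)=\Theta$. With (12), this yields $\varpi=\varpi^{AKSZ}$ on $\mathcal F^{\rm res}$. Moreover,
$$b\check S(t)=\iota_{\partial_t}A(t)-\iota_QL_bA(t)-\int_{\Sigma_0}L .$$
Integrating over $t$ gives $S=S^{AKSZ}+h(1)-h(0)$.

**Step 2: splitting off the complement.** Let $\hat\epsilon$ be the normalisation of $\epsilon$, and orient $n$ towards increasing $t$. The hypotheses imply that $n+\hat\epsilon$ is non-null, and reflection in it sends $n$ to $-\hat\epsilon$. With Lemma 1(3), this gives a pointwise isometry $U_e$ from $\mathcal T_\epsilon$ onto the fixed bundle of traceless tensors on $\epsilon^\perp$. Put
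$$q^\dagger=U_ev^\dagger,\qquad q=-Qq^\dagger,\qquad k_1^\dagger=k^\dagger-v^\dagger .$$

On variations with $\delta e=0$, orthogonality gives $(\delta k^\dagger,k^\dagger)=(\delta k_1^\dagger,k_1^\dagger)+(\delta q^\dagger,q^\dagger)$. Hence, for some pointwise function $j(e,k^\dagger)$,
$$\vartheta=-\tfrac12\int(\delta k_1^\dagger,k_1^\dagger)+\vartheta_0+\int\delta e\cdot j,\qquad\vartheta_0=-\tfrac12\int(\delta q^\dagger,q^\dagger).$$
Integration by parts gives $L_Q\int\delta e\cdot j\simeq\int(\delta e\cdot j_1+\delta X\cdot j_2)$, with $j_1,j_2$ local in $e,X,k^\dagger,k'$. Define
$$\Psi(e,X,\hat e^\dagger,\hat X^\dagger,k^\dagger,k')=(e,\,X,\,\hat e^\dagger+j_1,\,\hat X^\dagger+j_2,\,k_1^\dagger,\,-Qk_1^\dagger).$$

Modulo boundary terms, $\Psi^*\Theta_{\rm tet}-\Theta_{\rm tet}$ is $L_Q$-exact. So $\Psi$ is a $Q$-map by (U), and it takes values in $\mathcal F^{\rm res}$.

The map $(\Psi,q,q^\dagger)$ has a local inverse. One sets $k^\dagger=k_1^\dagger+U_e^{-1}q^\dagger$, obtains $k'$ by applying $-Q$, and subtracts $j_1$ and $j_2$. By construction,
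$$\Theta_{\rm tet}+L_Q\vartheta\simeq\Psi^*(\Theta_{\rm tet}+L_Q\vartheta)+L_Q\vartheta_0 .$$
Finally, $L_Q\vartheta_0=\int(\delta q,q^\dagger)-\frac12\delta\int(q,q^\dagger)$ and $\iota_QL_Q\vartheta_0=\frac12\int(q,q)$. Equation (7) and Step 1 now give the stated formulas for $\varpi$ and $S$. ∎

## 9. Proof of Theorem D

### Part 1

For $N=4$ this is the obstruction of [3]. Suppose a correction with $\delta B=0$ is 1-extended. Then $\ker\delta A=\ker d\pi$, so every kernel vector at a point extends to a nearby vector field in the kernel.

Take a point where all ghosts and antifields vanish. Since $N\ge4$, Lemma 1 provides a section $v$ of $\ker P_e'^{\,T}$ and a section $W_1$ with $\int v_a\cdot W_1^a\ne0$. By (10), the variation $Y_0$ that changes only $W$, by $W_1$, lies in $\ker\delta A$ at this point.

Move to the point with $\lambda=\eta$, a constant odd parameter. There, an extension of $Y_0$ has the form $Y=Y_0+\eta Y_1$. Pair it with the variation $\delta\omega_a=v_a$, taken at fixed $w$. Formula (10) gives
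$$\pm\int_\Sigma v_a\cdot\big(P'_e(\delta_Ye)+\eta W_1\big)^a=\pm\eta\int_\Sigma v_a\cdot W_1^a\ne0 .$$
So $Y$ is not in the kernel, a contradiction.

### Part 2

Suppose a correction is 1-extended near $\phi_0$. By locality, we may work on the component $t=1$. The points $\phi_0$ and $\pi(\phi_0)$ are zeros of $Q$ and $Q^\partial$. Let $d$, $d^\partial$ and $\pi_1$ be the complexified linearisations of $Q$, $Q^\partial$ and $\pi$ at these points.

The form $L_Q\delta B$ vanishes on pairs of $d$-closed vectors. So, for linearised solutions $\varphi,\varphi'$,
$$\varpi^\partial(\pi_1\varphi,\pi_1\varphi')=-\delta A(\varphi,\varphi'). \tag{14}$$
Since $L_{Q^\partial}\varpi^\partial=0$, the left side depends only on $d^\partial$-cohomology classes.

The constant ghost $\partial_t$ is $d$-closed. Insert $\pi_1(\partial_t)$ into one argument of the quadratic Taylor coefficient of $Q^\partial$. This defines a differential operator $\mathcal D$ on $\Sigma$, which acts on cohomology because $(Q^\partial)^2=0$.

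The same operation in the bulk gives $\partial_t$. The quadratic part of the identity $d\pi(Q)=Q^\partial\circ\pi$ therefore gives, with a suitable sign for $\mathcal D$,
$$[\pi_1\partial_t^{\,j}\varphi]=\mathcal D^j[\pi_1\varphi]\qquad(j\ge0). \tag{15}$$

For a nonzero integer $m$, put $\alpha=dx^2-dt/m$ and
$$\mathsf h=(dx^3\otimes\alpha+\alpha\otimes dx^3)\,\exp i\Big(mx^1+x^2-\frac t{2m}\Big).$$
The wave vector is null, and $\mathsf h$ is transverse and traceless. So $\delta e=\frac12\mathsf h$ and $\delta\omega_{\mu IJ}=\frac12(\partial_J\mathsf h_{I\mu}-\partial_I\mathsf h_{J\mu})$ define a linearised solution $\varphi_m$. By (5),
$$\delta A(\varphi_m,\bar\varphi_m)=\pm\tfrac12\int\big(\bar{\mathsf h}\cdot\partial_1\mathsf h-\mathsf h\cdot\partial_1\bar{\mathsf h}\big)=\pm2im\operatorname{Vol}(T^{N-1}).$$
Equations (14) and (15) now give
$$\pm2im\Big(\frac{-i}{2m}\Big)^j\operatorname{Vol}(T^{N-1})=\varpi^\partial(\mathcal D^j\pi_1\varphi_m,\pi_1\bar\varphi_m).$$

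On the right, the exponentials cancel and leave a Laurent polynomial in $m$. Negative powers of $m$ come only from $\alpha$ and from the finitely many normal derivatives in $\pi_1$, because $\mathcal D$ and $\varpi^\partial$ contain only tangential derivatives. So the pole order at $m=0$ is bounded independently of $j$.

The left side has pole order $j-1$. The two Laurent polynomials agree at all nonzero integers, so they are equal. This is a contradiction for large $j$. ∎
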